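\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\OR}{\mathcal{O}_{\R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ve}{\varepsilon}
\newcommand{\tX}{\widetilde X}
\newcommand{\tT}{\widetilde T}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[Equivariant embeddings of real Stein manifolds]{Equivariant embeddings of real Stein manifolds in Whitney's dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a Stein manifold of dimension $n\ge2$ with an antiholomorphic involution has a proper holomorphic embedding in $\C^{2n}$ which turns the involution into complex conjugation (Theorem \ref{main1}). The dimension $2n$ is optimal when $n$ is a power of $2$, and it is within $\log_2 n$ of the optimum for every $n\ge2$ (Theorem \ref{main2}). In particular, the Eliashberg--Gromov--Sch\"urmann bound fails equivariantly for all $n\ge4$. The main tools are an almost proper map to $\C^n$ with control of the preimage of $\R^n$, and a symmetric second Cousin problem on a curve of double points.
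\end{abstract}
\maketitle

\section{Introduction}

By the theorem of Remmert, Narasimhan and Bishop (\cite{Na}, \cite{Bi}), a Stein manifold $X$ of dimension $n$ embeds properly in $\C^{2n+1}$. This is the dimension in which general position removes all double points. For $n\ge2$ it was lowered by Forster \cite{Fo}, and the optimal value $[3n/2]+1$ was reached by Eliashberg and Gromov \cite{EG} and by Sch\"urmann \cite{Sc}.

A \emph{real Stein manifold} is a Stein manifold $X$ with an antiholomorphic involution $\sigma$. Examples are the smooth affine varieties defined over $\R$ and the Grauert tubes of real analytic manifolds. The natural embeddings of such a manifold are the \emph{equivariant} ones, which satisfy $F\circ\sigma=\overline F$ (see \cite{GMT}). Let $N(n)$ be the least integer such that every real Stein manifold of dimension $n$ has a proper equivariant holomorphic embedding in $\C^{N(n)}$. The general position argument carries over and gives $N(n)\le 2n+1$. We know of no better bound in the literature.

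\begin{theorem}[Main Theorem 1]\label{main1}
Let $(X,\sigma)$ be a real Stein manifold of dimension $n\ge2$. Then there is a proper holomorphic embedding $F\colon X\to\C^{2n}$ such that $F\circ\sigma=\overline F$.
\end{theorem}

No assumption is made on the fixed point set of $\sigma$, which may be empty, noncompact, or have infinitely many components. Let $\alpha(n)$ be the number of ones in the binary expansion of $n$. Theorem \ref{main1} and a classical computation of characteristic classes give the second result.

\begin{theorem}[Main Theorem 2]\label{main2}
For every $n\ge2$,
\[ 2n-\alpha(n)+1\le N(n)\le 2n .\]
In particular $N(n)=2n$ if $n$ is a power of $2$, and $N(n)>[3n/2]+1$ for all $n\ge4$.
\end{theorem}

We do not determine $N(n)$ exactly for the other values of $n$, and we do not treat $n=1$. Applied to the disjoint union of a Riemann surface and its conjugate, the case $n=1$ would give Forster's conjecture that every open Riemann surface embeds properly in $\C^2$.

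We follow the classical plan of fixing an almost proper map $H\colon X\to\C^n$ and then separating its fibres (\cite{Bi}, \cite{EG}, \cite{Sc}). The real structure creates a new obstruction. The remaining $n$ functions must separate $p$ from $\sigma(p)$ whenever $H(p)$ is real and $p\neq\sigma(p)$. These points form a real $n$-manifold, and each of its relatively compact components carries an Euler number which need not vanish. In Section \ref{almost} we construct $H$ so that there are no such components. In Section \ref{realdouble} we complete $H$ to a map without real double points. In Section \ref{cousin} we remove the other double points by solving a Cousin problem, and we prove the two theorems.

\section{Preliminary results}\label{prelim}

Throughout, $(X,\sigma)$ is a real Stein manifold of pure dimension $n\ge2$ and $M$ is the fixed point set of $\sigma$. It is a closed, real analytic, totally real submanifold of real dimension $n$, possibly empty. A set is \emph{symmetric} if it is $\sigma$-invariant. We put $f^\sigma=\overline{f\circ\sigma}$ and call $f$ \emph{real} if $f=f^\sigma$. The real holomorphic functions form a Fr\'echet space $\OR(X)$, and $\cO(X)=\OR(X)\oplus i\OR(X)$. By splitting the components of any proper embedding in this way we obtain a real proper embedding $z\colon X\to\C^d$, which we fix.

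If a linear approximation or extension problem has real data and $f$ is a solution, then the \emph{symmetrization} $(f+f^\sigma)/2$ is a real solution. Thus the Oka--Weil theorem and Cartan's extension theorem hold for real functions. (In \cite[Section 4]{PV} this device is used for the Cousin problems on symmetric planar domains.) We also need the following known result.

\begin{theorem}\label{mergelyan}
Let $Q\subset X$ be a symmetric compact $\cO(X)$-convex set and let $S\subset M$ be compact. Then $Q\cup S$ is $\cO(X)$-convex. A real function which is holomorphic near $Q$ and smooth on $M$ can be approximated by functions in $\OR(X)$, uniformly near $Q$ and in the $\mathcal C^1$ sense on a neighbourhood of $S$ in $M$.
\end{theorem}

After applying $z$, the first claim is the theorem of Smirnov and Chirka \cite{SC}. The second is Mergelyan's theorem for admissible sets \cite[Theorem 20]{FFW}, followed by the Oka--Weil theorem and symmetrization.

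A property of maps in $\OR(X)^m$ is \emph{generic} if it holds on a residual set.

\begin{lemma}\label{transv}
Let $\Psi_f$ be a holomorphic section of a vector bundle over a complex manifold, depending continuously and linearly on $f\in\cO(X)^m$. Assume that $f\mapsto\Psi_f(x)$ is surjective for each $x$. Then $\Psi_f$ is transverse to zero for generic $f\in\OR(X)^m$.
\end{lemma}

\begin{proof}
Transversality on a compact set is an open condition, so it is enough to prove that it is dense. Choose real $f_1,\dots,f_l$ whose sections span the bundle near the compact set. The bad parameters $t\in\C^l$ of the family $f+\sum t_jf_j$ are critical values of a holomorphic map. They lie in countably many complex submanifolds of positive codimension, which meet $\R^l$ in a set of measure zero.
\end{proof}

In particular, a generic $H\in\OR(X)^n$ has discrete fibres. Indeed, the $(n+1)$-tuples of distinct points in a common fibre form a manifold of dimension $n$, whereas a fibre of positive dimension would give dimension at least $n+1$. The same argument applies to $H/f$ on $\{f\ne0\}$, for a fixed $f\in\OR(X)$. This allows us to repeat Bishop's construction of special polyhedra \cite{Bi} with real functions.

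\begin{lemma}\label{bishop}
For every symmetric compact $K\subset X$ there are a symmetric open set $\Omega$ with $K\subset\Omega\Subset X$ and a map $g\in\OR(X)^n$ such that $\max_j|g_j|<1$ on $K$ and $\max_j|g_j|>1$ on $\partial\Omega$.
\end{lemma}

\begin{proof}
The embedding $z$ provides $\Omega$ and functions $f_1,\dots,f_m$ with these properties, for some $m\ge n$. We show how to lower $m$ if $m>n$. We may assume that $\varphi=(f_j/f_m)_{j<m}$ has discrete fibres on $\{f_m\neq0\}$. Choose $r>1$ with $\max|f_j|>r^2$ on $\partial\Omega$, and put
\[ g_j=(f_j^k-f_m^k)/2\quad (j<m),\qquad Z_k=\{x\in\overline\Omega:\ \max|g_j(x)|\le1\}.\]

Suppose that for infinitely many $k$ a component of $Z_k$ meets both $K$ and $\partial\Omega$. It contains a continuum $E_k\subset\{r\le\max|f_j|\le r^2\}$ which meets both levels. On $E_k$ we have $|f_m|^k\ge r^k-2$, and hence $|\varphi_j^k-1|\le1/2$ for large $k$. So $\varphi(E_k)$ has diameter $O(1/k)$. A Hausdorff limit of the $E_k$ is a nontrivial continuum in $\{|f_m|\ge r\}$ on which $\varphi$ is constant, a contradiction.

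Thus, for large $k$, the set $Z_k$ has an open and closed part which contains $K$ and misses $\partial\Omega$. Let $\Omega'$ be a small neighbourhood of that part. Then $\Omega'\cap\sigma(\Omega')$ and $g_1,\dots,g_{m-1}$ have the required properties.
\end{proof}

\subsection{A smooth embedding of the real locus}\label{smooth}
A compact component of $M$ embeds in $\R^{2n}$ by Whitney's theorem \cite{Wh}. A noncompact component embeds in $\R^{2n-1}$ by Hirsch's theorem \cite{Hi}. Place the noncompact components in disjoint balls in $(-1/2,1/2)^{2n-1}$, and add a positive proper function on their union as the first coordinate. Place the $j$-th compact component in a small ball about $(j,0,\dots,0,2)$. We obtain a smooth proper embedding
\[ e=(e',e'')\colon M\to\R^n\times\R^n \]
for which $e_1$ is positive and proper and $|e_2|<1/2$.

Proper embeddings are open in the fine $\mathcal C^1$ topology. Choose a continuous function $0<\epsilon<1/2$ on $M$ such that $(f,e'')$ is a proper embedding whenever $|f-e'|+|df-de'|\le\epsilon$. We denote by $\cN$ the set of smooth maps $f\colon M\to\R^n$ for which this inequality is strict everywhere.

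\section{Almost proper maps and the preimage of $\R^n$}\label{almost}

Let $\tX\to X$ be the oriented real blow-up along $M$. It is a manifold whose boundary is the normal sphere bundle of $M$, and $\sigma$ acts freely on it. For a real holomorphic map $f$, the quotient
\[ \Phi_f=\Im f/|\Im z| \]
extends smoothly across $\partial\tX$. At the boundary point given by the normal vector $i\xi$, with $\xi\in T_xM$, its value is a positive multiple of $df_x(\xi)$.

For $H\in\OR(X)^n$ put
\[ T_H=H^{-1}(\R^n),\qquad \tT_H=\Phi_H^{-1}(0).\]
We call $H$ \emph{regular over} $Q\subset X$ if $\Phi_H$ and its restriction to $\partial\tX$ are transverse to $0$ at the points over $Q$. The evaluation $H\mapsto\Phi_H(x)$ is surjective for each $x\in\tX$, so a generic $H$ is regular over $X$, by Sard's theorem. Then $\tT_H$ is an $n$-manifold with boundary, and its interior is $T_H\setminus M$. In this section \emph{generic} means regular over $X$ and with discrete fibres.

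\begin{definition}
A map $H\in\OR(X)^n$ is \emph{adapted} to a symmetric compact set $Q$ if
\begin{itemize}
\item[(i)] on a neighbourhood of $Q\cap M$ in $M$ it agrees with a map in $\cN$;
\item[(ii)] it is regular over $Q$, and no component of $\tT_H$ lies entirely over $Q$.
\end{itemize}
\end{definition}

Both conditions survive perturbations which are small near $Q$. For (i) one uses a cutoff function. For (ii), each point of $\tT_H$ over $Q$ is joined to a point which is not over $Q$ by a path along which $H$ is regular. Such paths persist by the implicit function theorem, and the claim follows by compactness.

The next lemma is the main step. We place poles on $T_H$ in order to drag its components away from the values taken on $M$. The use of a pole to send part of a curve far away is borrowed from Wold \cite{Wo}.

\begin{lemma}\label{poles}
Let $H$ be adapted to a symmetric compact $\cO(X)$-convex set $Q$. Let $S,S'$ be compact sets with $Q\cap M\subset S\subset S'\subset M$, and let $O$ be a symmetric open neighbourhood of $Q\cup S$. Then there are a map $H'\in\OR(X)^n$ and a compact set $Q'$ with $Q\cup S\subset Q'\subset O$ such that
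\begin{itemize}
\item[(a)] $H'$ is as close as we wish to $H$ near $Q$, and near $S'$ in $M$ it agrees with a map in $\cN$;
\item[(b)] every generic $H''$ which is close enough to $H'$ near $Q'$ is adapted to every symmetric compact set $Q''$ with $Q''\cap M\subset S$.
\end{itemize}
\end{lemma}

\begin{proof}
By Theorem \ref{mergelyan} we may assume that $H$ is generic and agrees near $S'$ with a map in $\cN$.

{\bf Choice of the poles.}
Cover the part of $\partial\tT_H$ over $S$ by finitely many connected open sets $W_j\subset\partial\tT_H$ with compact closures over $O$. By (ii), there is a smooth path $\eta_j$ in $\tT_H$, lying over $O$, from $W_j$ to a point $q_j\notin Q\cup M$. We may assume that it meets the boundary only at its initial point.

The map $H\colon T_H\setminus M\to\R^n$ is real analytic with discrete fibres, so it is a local diffeomorphism off a set of measure zero. Where this is so, $H$ is locally biholomorphic. We choose $\eta_j$ so that almost all of its points are of this kind.

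By Theorem \ref{mergelyan} there is $g\in\OR(X)$ with $|g|<1$ on $Q\cup S'$ and on the projections of the $\overline W_j$, and with $|g(q_j)|>2$. For $c\in(1,2)$ let $p_j$ be the first point of $\eta_j$ at which $|g|=c$. For almost every $c$, the map $H$ is locally biholomorphic at each $p_j$, and $|g|$ has positive derivative along $\eta_j$ there. Fix such a $c$ and stop $\eta_j$ at $p_j$.

The set $T_H\cap\{|g|<c\}$ is symmetric, and near $p_j$ it is a half-ball. So if some of the $p_j$ coincide or are conjugate, it is enough to treat one of them. After a small change of $g$ we may then assume that the numbers $b_j=g(p_j)$ and $\bar b_j$ are all distinct, still with $|b_j|=c$.

Near $p_j$ use $y=H-H(p_j)$ as coordinates. Choose a vector $v_j\in\R^n$ with nonzero second component, in whose direction $|g|$ has positive derivative at $p_j$. Let $a_j$ be the derivative of $g$ in this direction, so that $\Re(a_j/b_j)>0$. We may assume that $\eta_j$ ends with the segment $y=\lambda v_j$, $-\delta\le\lambda\le0$, where $\delta>0$ is small. For $\ve>0$ put
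\[ \mu_j(\zeta)=-\frac{a_j}{\zeta-b_j}-\frac{\bar a_j}{\zeta-\bar b_j},\qquad
H^\ve=H+\ve\sum_j\mu_j(g)\,v_j .\]
This is a real holomorphic map on $\{|g|<c\}$, and it tends to $H$ there as $\ve\to0$. Hence the sets $W_j$, and the paths $\eta_j$ up to $y=-\delta v_j$, persist for small $\ve$.

{\bf Continuation of the paths.}
Fix $j$ and drop it from the notation. Choose $\Lambda>0$ so that the second component of $H(p)+\Lambda v$ has modulus greater than $1$. We solve
\begin{equation}\label{lift}
H^\ve=H(p)+\lambda v,\qquad -\delta\le\lambda\le\Lambda .
\end{equation}
Write $y=\ell v+y'$, with $y'$ in a complement of $\C v$, and put $\tau=(g-b)/a$. Then $(\tau,y')$ are coordinates near $p$. The function $x=\ell(\tau,0)$ equals $\tau+O(\tau^2)$, and the only singular term of $H^\ve$ is $-\ve v/\tau$. So the $y'$-component of \eqref{lift} determines $y'=O(\ve)$ as a holomorphic function of $x$. The remaining equation is
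\[ x-\ve/x+\ve r_\ve(x)=\lambda,\]
where the $r_\ve$ are holomorphic and uniformly bounded on a fixed disc about $0$. We may assume that this disc contains $\{|x|\le3\delta\}$.

On the strip $|\Im\lambda|\le\sqrt\ve$ the function $x-\ve/x$ has the inverse branch
\[ x_0(\lambda)=\tfrac12\bigl(\lambda-\sqrt{\lambda^2+4\ve}\,\bigr).\]
It is negative for real $\lambda$ and satisfies $|x_0'|\le C$ and $|x_0'/x_0|\le C/\sqrt\ve$. By the contraction principle, the equation $x=x_0(\lambda-\ve r_\ve(x))$ has a solution
\[ x(\lambda)=x_0(\lambda)\bigl(1+O(\sqrt\ve)\bigr),\qquad -\delta\le\lambda\le\Lambda, \]
which is continuous in $\lambda$. It stays in a narrow sector about the negative axis, so the corresponding arc lies in $O\cap\{|g|<c\}$. Along it $1+\ve/x^2+\ve r_\ve'\ne0$, so $H^\ve$ is locally biholomorphic there. The arc starts within $O(\ve)$ of $y=-\delta v$. It therefore continues the perturbed path to a point at which $|H^\ve_2|>1$.

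{\bf Conclusion.}
Fix a small $\ve$. Define $H'$ by replacing each $\mu_j$ with a Taylor polynomial at $0$ of high degree; its coefficients are real. Then (a) holds. Let $Q'\subset O$ be a symmetric compact neighbourhood of $Q\cup S$ and of the projections of the sets $\overline W_j$ and of the continued paths.

Let $H''$ be as in (b). It satisfies (i) near $S$, so $|H''_2|<1$ on $S$. By transversality, each boundary point of $\tT_{H''}$ over $S$ is joined in $\tT_{H''}$ to a point where $|H''_2|>1$.

Suppose that a component of $\tT_{H''}$ lies over $Q''$. It is compact, and its boundary is empty or lies over $S$. In both cases $|H''_2|$ attains its maximum on it at an interior point. But $H''$ has discrete fibres, so it is an open map, and so is its restriction $T_{H''}\setminus M\to\R^n$. This is a contradiction.
\end{proof}

\begin{definition}
Let $B\subset\C^n$ be a closed ball centred at $0$. An \emph{$H$-polyhedron over $B$} is a symmetric compact set which is open and closed in $H^{-1}(B)$.
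\end{definition}

Such a set is $\cO(X)$-convex.

\begin{proposition}\label{H}
There is a map $H\in\OR(X)^n$ with the following properties:
\begin{itemize}
\item[(a)] $(H|_M,e'')$ is a proper embedding, and $H|_M$ is proper;
\item[(b)] $H$ is regular over $X$, and $\tT_H$ has no compact component;
\item[(c)] there are balls $B_1\Subset B_2\Subset\cdots$ exhausting $\C^n$ and $H$-polyhedra $K_1\Subset K_2\Subset\cdots$ over them, exhausting $X$, with $M\cap H^{-1}(B_k)\subset K_k$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $H$ be adapted to a symmetric compact $\cO(X)$-convex set $Q$; initially $Q=\varnothing$. We describe two ways to enlarge $Q$. Each changes $H$ arbitrarily little near $Q$.

{\bf First move.} Let $Q''$ be any symmetric compact $\cO(X)$-convex neighbourhood of $Q$. Lemma \ref{poles} with $S=S'=Q''\cap M$ gives a map adapted to $Q''$.

{\bf Second move.} Choose any $R>\max_Q|H|+2$ and put
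\[ S=(Q\cap M)\cup\{x\in M: e_1(x)\le R+2\}.\]
Take $\Omega$ and $g$ from Lemma \ref{bishop} for the set $Q\cup S$. Apply Lemma \ref{poles} with $S'=M\cap\overline\Omega$ and $O=\Omega\cap\{\max|g_j|<1\}$. Let $H''$ be a small generic perturbation of
\[ H'+(g_1^m,\dots,g_n^m),\]
where $m$ is large and even. Then $H''$ is close to $H'$ near $Q'$, and $|H''|>R$ on $\partial\Omega$. On $S'\setminus S$ we have $H'_1>R+1$ and $g_1^m\ge0$, so $H''_1>R$ there. Hence $Q''=\Omega\cap\{|H''|\le R\}$ is an $H''$-polyhedron with $Q\Subset Q''$ and $Q''\cap M\subset S$. So $H''$ is adapted to $Q''$.

We alternate the two moves, using the first to exhaust $X$ and letting $R$ increase to infinity in the second. If the changes are small enough, the maps converge to a map $H$ which is adapted to all the sets constructed. This gives (a) and (b).

For (c), let $Q''$ and $R$ come from the $k$-th use of the second move, and put $K_k=Q''\cap\{|H|\le R-1\}$. We may assume that $|H-H''|<1$ on $Q''$. Then $K_k$ is an $H$-polyhedron which contains the preceding set $Q$ in its interior. If $x\in M$ and $|H(x)|\le R-1$, then $x\in S$. Both $H(x)$ and $H''(x)$ are within $1/2$ of $e'(x)$, so $x\in Q''$. Hence $x\in K_k$.
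\end{proof}

\section{Maps without real double points}\label{realdouble}

We fix $H$ as in Proposition \ref{H} and write $T=T_H$. The fibres of $H$ are discrete, since their components are compact by (c).

\begin{definition}
A \emph{$T$-map} is a germ along $T$ of a smooth map $\gamma=\gamma^\sigma$ with values in $\C^n$ which is locally a finite sum $\sum c_j(\Re H)\,g_j$, with $c_j$ smooth and $g_j$ holomorphic. It is \emph{admissible} if $(H,\gamma)$ is an injective immersion on $M$ and $\Im\gamma\ne0$ on $T\setminus M$.
\end{definition}

A $T$-map defines a holomorphic map on each fibre $H^{-1}(y)$, $y\in\R^n$, taken with its nonreduced structure. Admissibility depends only on these restrictions, since it involves only the values of $\gamma$ on the fibres and its derivative along $\ker dH$. A map $G\in\OR(X)^n$ is admissible exactly when $F=(H,G)$ embeds $M$ and $F^{-1}(\R^{2n})=M$.

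Every point has arbitrarily small neighbourhoods which $H$ maps properly onto open sets. So $T$ has arbitrarily fine partitions of unity whose members are locally functions of $\Re H$. These can be used to patch $T$-maps.

\begin{lemma}\label{exist}
There is an admissible $T$-map.
\end{lemma}

\begin{proof}
Approximate $e''$ in the fine $\mathcal C^1$ topology by a real analytic map $g$, so that $(H|_M,g)$ is an embedding. Extend $g$ to a real holomorphic map near $M$. Then $\Phi_g\ne0$ on $\partial\tT_H$, because $dH$ and $dg$ have no common kernel on $TM$.

The $\sigma$-odd maps $\tT_H\to\R^n$ are the sections of a vector bundle of rank $n$ over the $n$-manifold $N=\tT_H/\sigma$. The only obstruction to extending a nowhere zero section from a collar of $\partial N$ lies in $H^n(N,\partial N)$, with twisted integer coefficients. This group vanishes because $N$ has no compact component. Multiplying such an extension of $\Phi_g$ by $|\Im z|$, we get a continuous odd map $\beta\colon T\to\R^n$ which equals $\Im g$ near $M$ and has no zeros on $T\setminus M$.

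Take a partition of unity $\{\chi_\nu\}_{\nu\ge0}$ as above, where $\chi_0=1$ near $M$ and $\chi_0$ is supported where $\beta=\Im g$. For $\nu\ge1$ pick a point $p_\nu\in T$ in the support of $\chi_\nu$, and put
\[ \gamma=\chi_0g+i\sum_{\nu\ge1}\chi_\nu\,\beta(p_\nu).\]
If these supports are small enough, then $|\Im\gamma-\beta|<|\beta|$ on $T\setminus M$. The symmetrization of $\gamma$ is admissible.
\end{proof}

\begin{lemma}\label{approx}
Let $K'$ be an $H$-polyhedron over $B'$ which contains either all or none of $M\cap H^{-1}(B')$. Let $K=\varnothing$, or let $K=K'\cap H^{-1}(B)$ for a smaller ball $B$. Let $\gamma$ be an admissible $T$-map which agrees near $K\cap T$ with a real holomorphic map $g$ defined near $K$.

Then there are a map $G\in\OR(X)^n$, as close as we wish to $g$ near $K$, and an admissible $T$-map which agrees with $G$ near $K'\cap T$ and with $\gamma$ outside a given neighbourhood of $K'$. Every sufficiently small real perturbation of $G$ has the same property.
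\end{lemma}

\begin{proof}
The map $H$ is finite from a small symmetric neighbourhood $U$ of $K'$ to an open ball $B^+\supset B'$. Since $H|_M$ is proper, we may assume that $U$ contains all or none of $M\cap H^{-1}(B^+)$. After shrinking $B^+$, finitely many monomials $m_1,\dots,m_l$ in $z$ generate the coherent sheaf $H_*\cO_U$.

Consider the pairs $(y,c)\in(B^+\cap\R^n)\times(\R^n)^l$ for which $\sum c_jm_j$ satisfies the conditions of admissibility on $U\cap H^{-1}(y)$. They form an open set $\mathcal A$. Indeed, take a convergent sequence of bad pairs. Each is witnessed by two real points with the same image, by two conjugate points with the same image, or by a real unit vector in the kernel of the differential. A subsequence of the witnesses converges. If the two points collide, they do so on $M$, and their limiting direction gives a real vector in the kernel. So the limit pair is bad.

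By Theorem B and symmetrization, $g=\sum c_j(H)m_j$ near $K$, with real holomorphic maps $c_j$ near $B$. Using a partition of unity on $\R^n$, extend the $c_j$ to smooth real maps on $B^+\cap\R^n$ in such a way that $\sum c_j(y)m_j$ and $\gamma$ agree on the nonreduced fibre $U\cap H^{-1}(y)$ for each $y$. Then $(y,c(y))\in\mathcal A$.

Choose a closed ball $B''$ with $B'\Subset B''\Subset B^+$. By Theorem \ref{mergelyan} in $\C^n$, approximate $c_j$ by a real polynomial map $p_j$ near $B$ and on $B''\cap\R^n$. Put $G=\sum p_j(H)m_j$. Let $\chi\colon\R^n\to[0,1]$ be a smooth function supported in $B''$ and equal to $1$ near $B'\cap\R^n$. On $U$ replace $\gamma$ by
\[ \gamma+\chi(\Re H)(G-\gamma).\]
Since $\mathcal A$ is open, this map is admissible if the approximation is good. It remains so when $G$ is slightly perturbed.
\end{proof}

\begin{proposition}\label{F}
There is a map $F=(P,h)\in\OR(X)^{2n-1}\times\OR(X)$ such that
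\begin{itemize}
\item[(a)] $P$ is proper, $F$ is injective on $M$, and $F^{-1}(\R^{2n})=M$;
\item[(b)] $F$ is an immersion, and $P$ is an immersion off a closed discrete set;
\item[(c)] the pairs of distinct points in a common fibre of $P$ form a set of dimension at most $1$, and the triples form a set of dimension at most $0$;
\item[(d)] if $F(p)=F(q)$ and $p\ne q$, then the fibre of $P$ through $p$ is $\{p,q\}$, the map $P$ is an immersion at $p$ and $q$, and the two branches of $F$ meet transversally.
\end{itemize}
\end{proposition}

\begin{proof}
We take $F=(H,G)$, where $G=(G',h)$ is the limit of maps $G^k$. Inductively, $G^k$ agrees near $K_k\cap T$ with an admissible $T$-map $\gamma^k$. Lemmas \ref{exist} and \ref{approx} start the induction.

Given $G^k$, consider
\[ L_k=\bigl(K_{k+1}\cap H^{-1}(B_k)\bigr)\setminus K_k .\]
This is an $H$-polyhedron disjoint from $M$. By Lemma \ref{approx} with $K=\varnothing$ and $K'=L_k$, we may assume that $\gamma^k$ agrees near $L_k\cap T$ with a map $g\in\OR(X)^n$. Admissibility does not involve $\Re\gamma^k$ away from $M$. So, using a cutoff function, we can add a real constant to $g_1$ and assume that $\Re g_1>k$ on $L_k$. Now Lemma \ref{approx} with $K=K_k\cup L_k$ and $K'=K_{k+1}$ gives $\gamma^{k+1}$ and a map $G^{k+1}$ which is close to $G^k$ near $K_k$ and to $g$ near $L_k$.

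If the approximations are good enough, the limit $G$ is admissible and $\Re G_1>k$ on $L_k$ for all $k$. Then $H^{-1}(B_k)\cap\{|G_1|\le k\}\subset K_k$, so $(H,G_1)$ is proper. Since $n\ge2$, the function $G_1$ is a component of $P=(H,G')$. This proves (a).

To obtain (b)--(d), let $D_1\subset\mathbb P(TX)$ be the set of lines in $\ker dH$. Let $D_2$ and $D_3$ be the sets of pairs and of triples of distinct points in a common fibre of $H$. Then $\dim D_2\le n$ and $\dim D_3\le n$. The pairs which contain a critical point of $H$ form a subset $D_2'\subset D_2$ of dimension at most $n-1$. Also $\dim D_1\le n-1$. Indeed, $X$ can be stratified so that $H$ is an immersion on each stratum, and along a stratum of dimension $s$ the kernel of $dH$ has dimension at most $n-s$.

Stratify these sets, with the manifold $D_2\setminus D_2'$ as one stratum. We require the following sections to be transverse to zero on each stratum:
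\begin{itemize}
\item $dG'$ and $dG$, on $D_1$;
\item $G'(p)-G'(q)$ and $G(p)-G(q)$, on $D_2$;
\item $(G'(p)-G'(q),\,G'(p)-G'(r))$ and $(G(p)-G(q),\,G'(p)-G'(r))$, on $D_3$.
\end{itemize}
They have $n-1$, $n$, $n-1$, $n$, $2n-2$ and $2n-1$ components respectively, so counting dimensions gives (b)--(d). On a compact part of a stratum each condition is open, and it is dense by Lemma \ref{transv}. We exhaust the strata by such compact parts. We impose the conditions step by step, by perturbing $G^k$, and preserve them by making the later changes small.
\end{proof}

\section{A symmetric Cousin problem and applications to embeddings}\label{cousin}

It remains to remove the nonreal double points of $F$. As in the method of removal of singularities (\cite{Fo}, \cite{GE}), we change only the last component. The absence of real double points is what makes the resulting Cousin problem solvable in real functions.

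\begin{proof}[Proof of Theorem \ref{main1}]
Take $F=(P,h)$ from Proposition \ref{F}. The map $P$ is finite. The irreducible components of $\{(p,q):P(p)=P(q)\}$ which are not contained in the diagonal have dimension at least $2n-(2n-1)=1$. By (c) they are curves. Their projection to $X$ is a closed symmetric analytic curve $\Gamma$. If $\Gamma$ is empty, then $F$ is already an embedding.

Let $\Sigma$ be the union of those fibres of $P$ which contain a critical point of $P$, a singular point of $\Gamma$, or more than two points. By (b), (c) and properness, $\Sigma$ is closed, discrete and symmetric. On $\Gamma\setminus\Sigma$, the exchange of the two points of each fibre is a holomorphic involution $\iota$. Both $\iota$ and $\sigma$ extend to the normalization $\widehat\Gamma$, where they commute. Since $X$ is Stein, $\widehat\Gamma$ has no compact component.

Let $Z\subset X$ be the set of points at which $F$ is not injective. By (d) we have $Z\subset\Gamma\setminus\Sigma$. On $\Gamma\setminus\Sigma$ the function
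\[ s=h-h\circ\iota \]
has simple zeros on $Z$ and no other zeros. As $s$ is holomorphic on $\widehat\Gamma$, the set $Z$ is closed and discrete there.

The group $\{1,\iota,\sigma,\sigma\iota\}$ acts freely on $Z$. Indeed, $\iota p\ne p$ for $p\in Z$. If $\sigma p=p$ or $\sigma p=\iota p$, then $F(p)$ is real. By (a), both $p$ and $\iota p$ would then lie in $M$, where $F$ is injective.

Choose one point in each orbit of $Z$. By the Weierstrass theorem there is $w\in\cO(\widehat\Gamma)$ with simple zeros at these points and no others. After multiplying $w$ by an exponential, we may assume that $w-1$ vanishes to prescribed high orders at the points over $\Sigma$. Put
\[ u=w\cdot(w\circ\iota)\cdot w^\sigma\cdot(w\circ\iota)^\sigma,\qquad
\kappa=\frac s2\Bigl(\frac1u-1\Bigr).\]
The function $u$ is real and $\iota$-invariant. It has simple zeros on $Z$ and no others. Hence $\kappa$ is holomorphic and real on $\widehat\Gamma$, satisfies $\kappa\circ\iota=-\kappa$, and vanishes to high order over $\Sigma$.

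For each $x\in\Sigma\cap\Gamma$, a function on $\widehat\Gamma$ which vanishes to sufficiently high order over $x$ comes from a germ in $\mathfrak m_x^2\cO_{\Gamma,x}$. We choose the orders accordingly. By Cartan's extension theorem and symmetrization, $\kappa$ extends to a function in $\OR(X)$ which vanishes to second order at every point of $\Sigma$.

The map $(P,h+\kappa)$ is real and proper. At the points of $\Sigma$ it has the same $1$-jet as $F$. So it is an immersion there, and it separates the points of each fibre of $P$ contained in $\Sigma$. Off $\Sigma$ the map $P$ is an immersion, and its only nontrivial fibres are the pairs $\{p,\iota p\}$. For such a pair,
\[ (h+\kappa)(p)-(h+\kappa)(\iota p)=s(p)+2\kappa(p)=(s/u)(p)\ne0 .\]
Thus $(P,h+\kappa)$ is the required embedding.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
The upper bound is Theorem \ref{main1}. For the lower bound we use the standard examples of \cite[\S4 and \S11]{MS}. The affine manifold
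\[ X_m=\C\mathbb P^m\setminus\{\zeta_0^2+\dots+\zeta_m^2=0\} \]
is invariant under conjugation, and its real locus is $\R\mathbb P^m$. If $m$ is a power of $2$, the total dual Stiefel--Whitney class of $\R\mathbb P^m$ is $1+x+\dots+x^{m-1}$, where $x$ generates $H^1(\R\mathbb P^m;\mathbb Z/2)$.

Write $n=m_1+\dots+m_{\alpha(n)}$ as a sum of distinct powers of $2$, and let $X=\prod_j X_{m_j}$. Its real locus $M$ is a closed $n$-manifold with $\bar w_{n-\alpha(n)}(M)\ne0$. An equivariant embedding of $X$ in $\C^{n+r}$ embeds $M$ in $\R^{n+r}$, which forces $\bar w_j(M)=0$ for all $j\ge r$. Hence $r\ge n-\alpha(n)+1$.

Finally, $\alpha(n)=1$ when $n$ is a power of $2$, and $n-\alpha(n)=\sum_{j\ge1}[n/2^j]>[n/2]$ when $n\ge4$.
\end{proof}

\end{document}
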